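# Demuth randomness, 2-randomness, and martingale convergence in discrete and continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample points at which conditional probabilities converge when the observations are computable but the conditional probabilities need not be. In discrete time, Lévy's zero–one law holds exactly at the Demuth random points. The same notion characterizes the parameters at which Doob's theorem on Bayesian consistency holds. In continuous time, Lévy's law and Doob's martingale convergence theorem both hold exactly at the 2-random points, and a single bounded martingale detects them. For the filtration of Brownian motion, the likelihood ratio of a computable measure can be unbounded on a weakly 2-random path, whereas finite relative entropy makes it bounded on all Martin-Löf random paths.

## 1. Introduction

We study the martingales that arise by conditioning on computable observations, and we ask at which sample points they converge.

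Consider a forecaster who wants to know whether an event $A$ has occurred. She observes random variables $X_0,X_1,\dots$, and at time $n$ she announces $M_n=\mathbb P(A\mid X_0,\dots,X_n)$. Her forecasts form a bounded martingale, so by Doob's theorem they converge almost surely. If the observations determine $A$, then Lévy's zero–one law adds that the forecasts converge to the truth, that is, to $\mathbf 1_A$. The same holds if she watches a process in continuous time.

These theorems have several effective versions. The nonnegative computable martingales on coin tosses converge exactly at the computably random sequences [9]. Kjos-Hanssen, Nguyen and Rute [13] studied computable martingales on Brownian motion and found a weaker notion, Doob randomness. When conditioning is effective, Lévy's law characterizes Schnorr randomness. This is due to Pathak, Rojas and Simpson [17], to Rute [18], and, for general effective disintegrations, to Huttegger, Walsh and Zaffora Blando [11]. Lower semicomputable martingales lead to density randomness [15].

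In these results the martingale itself is computable or semicomputable. This does not follow from computability of the observations: Ackerman, Freer and Roy [1] showed that conditioning on one computable real random variable can encode the halting problem. The forecasts are nevertheless well defined at Martin-Löf random points, by a theorem of Takahashi [20] (see also [3]).

Our purpose is to find the randomness that these forecasts need in order to converge. On every atomless computable probability space, in particular on Wiener space, the answer is as follows.

- In discrete time, Lévy's law characterizes **Demuth randomness** (Theorem 4.2).
- In continuous time, Lévy's law and Doob's theorem each characterize **2-randomness**. One continuous process and one event suffice (Theorem 5.2).

To our knowledge, neither notion has previously been characterized by a classical almost everywhere theorem with computable data. Demuth used his notion to prove an effective Denjoy alternative, but less randomness turned out to be enough [5, 14]. Avigad, Dean and Rute [2] related 2-randomness to the dominated convergence theorem in reverse mathematics. Characterizations by computable sequences of computable functions, in the style of [6], cannot reach either notion. If such a sequence converges almost everywhere, its divergence set is a null $\Sigma^0_3$ set, so weak 2-randomness suffices.

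The authors of [13] proposed that the time structure of a probability space should affect which points count as random. For their computable martingales, however, discrete and continuous time give the same notion on Schnorr random paths. Here the two notions differ, for a simple reason. The order in which we compute the observations need not be the order in which the forecaster sees them. When a test changes its mind, we place its new guess at an *earlier* time than the old one, so that the forecaster meets the correct guess first. In discrete time, room for the guesses has to be reserved in advance. This is the computable bound on mind changes in Demuth's definition. In continuous time there is always room.

Section 2 gives background, and Section 3 defines conditional expectation at a point. Section 4 treats discrete time and shows that Demuth randomness also characterizes Bayesian consistency. Section 5 treats continuous time. In Section 6 we return to the filtration of Brownian motion itself. Beyond standard facts on randomness, the proofs use little more than Doob's maximal and upcrossing inequalities.

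## 2. Background

We use computable probability spaces $(\Omega,\mathbb P)$ and a.e. computable maps as in [10, 13]. The fair-coin measure on $2^{\mathbb N}$ is $\lambda$. We write $[\sigma]$ for the cylinder of a string $\sigma$, and $\sigma\prec\xi$ for $\xi\in[\sigma]$.

A point is *Kurtz random* if it belongs to every $\Sigma^0_1$ set of measure one. A set $D$ is *a.e. decidable* if there are $\Sigma^0_1$ sets $U\subseteq D$ and $V\subseteq\Omega\setminus D$ with $\mathbb P(U\cup V)=1$. Such sets form an algebra and have computable measures, and the null ones contain no Kurtz random point. We treat computable unions of a.e. decidable sets as $\Sigma^0_1$ sets. Passing to their $\Sigma^0_1$ parts affects neither measures nor Kurtz random points.

A sequence of finite objects is *$\omega$-c.e.* if its $j$th term is the limit of computable guesses that change at most $h(j)$ times, for some computable $h$.

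**Definition 2.1.** Let $\omega\in\Omega$.

1. A *Demuth test* is a sequence of $\Sigma^0_1$ sets $V_j$ with $\mathbb P(V_j)\le2^{-j}$ and with an $\omega$-c.e. sequence of indices. The point $\omega$ is *Demuth random* if, for every Demuth test, it lies in only finitely many $V_j$.
2. The point $\omega$ is *2-random* if $\omega\notin\bigcap_jS_j$ whenever the sets $S_j$ are uniformly $\Sigma^0_2$ and $\mathbb P(S_j)\le2^{-j}$.
3. The point $\omega$ is *weakly 2-random* if it lies in no null $\Pi^0_2$ set.

In (1), the bound $2^{-j}$ can be replaced by $cr^j$ for any $r<1$, by grouping consecutive sets and discarding finitely many.

We need the following facts [9, 16]. Every 2-random point is Demuth random and weakly 2-random. The latter two notions are incomparable on $2^{\mathbb N}$, and each implies Martin-Löf randomness. On $2^{\mathbb N}$, 2-randomness is Martin-Löf randomness relative to $\emptyset'$. Some Demuth random sequences are $\Delta^0_2$, and hence not 2-random.

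Every atomless computable probability space is a.e. computably isomorphic to $(2^{\mathbb N},\lambda)$, and the isomorphism is a bijection between the Kurtz random points [10, 19]. It carries tests to tests, so it preserves the notions above.

A *simple function* is a rational linear combination of indicators of a.e. decidable sets. A function $f$ is *$L^1$-computable* if it comes with a computable sequence of simple functions $f_i$ such that $\|f-f_i\|_1\le2^{-i}$. We put $f(\omega)=\lim_if_i(\omega)$. At Schnorr random points this limit exists and does not depend on the sequence [17, 18]. For simple $f$ we use the constant sequence.

## 3. Conditional expectation at a point

The set of times $T$ is either $\mathbb N$ or the set $\mathbb Q^+$ of nonnegative rationals. Fix a computable list $t_0,t_1,\dots$ of $T$.

**Definition 3.1.** An *effective filtration* is given by uniformly a.e. decidable sets $D_{t,i}$, for $t\in T$ and $i\in\mathbb N$. For $t\in T\cup\{\infty\}$, put
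$$\mathcal F_t=\sigma(D_{s,i}:s\le t,\ i\in\mathbb N),\qquad \mathcal F_t^k=\sigma(D_{s,i}:s\le t,\ s\in\{t_0,\dots,t_{k-1}\},\ i<k).$$
The atoms of the finite algebra $\mathcal F_t^k$ are called *cells*. The filtration is *generating* if every Borel set agrees almost everywhere with a set in $\mathcal F_\infty$.

For example, let $(X_t)_{t\in T}$ be uniformly a.e. computable real random variables. There is a computable dense sequence $(a_i)$ with $\mathbb P(X_t=a_i)=0$ for all $t$ and $i$ [13, Section 4.1]. The sets $D_{t,i}=\{X_t<a_i\}$ give the *filtration of $X$*, with $\mathcal F_t=\sigma(X_s:s\le t)$. If $X:\Omega\to C([0,\infty))$ is a.e. computable, this is its natural filtration at rational times.

**Definition 3.2.** For integrable $f$, let $\mathbb E_t^kf(\omega)$ be the average of $f$ over the cell of $\mathcal F_t^k$ that contains $\omega$, and let
$$\mathbb E_tf(\omega)=\lim_k\mathbb E_t^kf(\omega).$$
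An assertion about $\mathbb E_tf(\omega)$ or $f(\omega)$ includes the assertion that the value is defined.

This is Takahashi's way of choosing a version of $\mathbb E(f\mid\mathcal F_t)$.

**Remark 3.3.** The *atom* of $\omega$ at time $t$ is the intersection $G$ of its cells. If $\mathbb P(G)>0$, then $\mathbb E_tf(\omega)$ is the average of $f$ over $G$, and every $\mathcal F_t$-measurable version of $\mathbb E(f\mid\mathcal F_t)$ has this value at $\omega$. The counterexamples in Sections 4 and 5 use only atoms of positive measure. They therefore do not depend on the choice of version.

We cannot compute how large $k$ must be, but we can guess it with few mistakes. The proof is a standard energy increment argument.

**Lemma 3.4.** *Let $f$ be $L^1$-computable. From $t\in T$ and a rational $\varepsilon>0$ we can compute a number $h$ and a sequence $k_0,k_1,\dots$ that changes at most $h$ times, and whose final value $k$ satisfies*
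$$\mathbb P\Big\{\sup_{l\ge k}|\mathbb E_t^lf-\mathbb E_t^kf|>\varepsilon\Big\}\le\varepsilon.$$
*Consequently, $\mathbb E_tf(\omega)$ is defined at every Demuth random $\omega$.*

*Proof.* Choose a simple $g$ with $\|f-g\|_1\le\varepsilon^2/8$, and a rational $C$ with $|g|\le C$. By the maximal inequality, $\sup_l|\mathbb E_t^l(f-g)|\le\varepsilon/4$ outside a set of measure at most $\varepsilon/2$.

The numbers $e_l=\|\mathbb E_t^lg\|_2^2$ are nondecreasing and at most $C^2$. They are uniformly computable. Indeed, a cell $B$ of positive measure contributes $(\int_Bg)^2/\mathbb P(B)\le C^2\mathbb P(B)$, so cells of very small measure can be ignored.

Put $\delta=\varepsilon^3/8$ and $k_0=0$. At stage $s\ge1$, approximate $e_s-e_{k_{s-1}}$ until it is seen to be greater than $\delta/2$ or seen to be less than $\delta$. Put $k_s=s$ in the first case and $k_s=k_{s-1}$ in the second. There are at most $2C^2/\delta$ changes. For the final value $k$ and all $l\ge k$,
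$$\|\mathbb E_t^lg-\mathbb E_t^kg\|_2^2=e_l-e_k<\delta.$$
By the maximal inequality, $\sup_{l\ge k}|\mathbb E_t^lg-\mathbb E_t^kg|\le\varepsilon/2$ outside a set of measure at most $4\delta/\varepsilon^2=\varepsilon/2$. This proves the estimate.

The exceptional sets in the statement, for $\varepsilon=2^{-j}$, form a Demuth test. At a Demuth random point, $(\mathbb E_t^lf(\omega))_l$ is therefore a Cauchy sequence. ∎

**Lemma 3.5.** *Let $f$ be $L^1$-computable and $\mathcal F_\infty$-measurable up to a null set. There are computable integers $n_0<n_1<\cdots$ such that*
$$\mathbb P\Big\{\sup_{t\ge n_j}|\mathbb E_tf-f_{2j}|>2\cdot2^{-j}\Big\}\le3\cdot2^{-j}.$$

*Proof.* The algebras $\mathcal F_n^n$ increase and generate $\mathcal F_\infty$. Hence the computable numbers $\|f-\mathbb E_n^nf\|_1$ tend to $0$. Choose $n_j$ so that $g_j=\mathbb E_{n_j}^{n_j}f$ satisfies $\|f-g_j\|_1<4^{-j}$.

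For $t\ge n_j$ we have $\mathbb E_tf-g_j=\mathbb E_t(f-g_j)$ almost surely. So $\sup_{t\ge n_j}|\mathbb E_tf-g_j|\le2^{-j}$ outside a set of measure at most $2^{-j}$. By Markov's inequality, $|g_j-f_{2j}|\le2^{-j}$ outside a set of measure at most $2\cdot2^{-j}$. ∎

## 4. Demuth random points in discrete time

In this section $T=\mathbb N$. Here and in the next section we use the cylinders
$$Z_e=[1^e0],\qquad\lambda(Z_e)=2^{-e-1},$$
which partition $2^{\mathbb N}\setminus\{1^\infty\}$.

It is known that clopen tests suffice for Demuth randomness (see [4]). We include the short proof.

**Lemma 4.1.** *If $\omega\in2^{\mathbb N}$ is not Demuth random, there is an $\omega$-c.e. sequence of clopen sets $C_m$ such that $\lambda(C_m)\le3\cdot2^{-m}$ and $\omega\in C_m$ for infinitely many $m$.*

*Proof.* Let $\omega$ fail the Demuth test $(V_j)$, and let $V_j[s]$ be the clopen part of $V_j$ enumerated by stage $s$. Let $V_{j,i}$ be $V_j[s]$ for the least $s$ at which $\lfloor2^i\lambda(V_j[s])\rfloor$ attains its maximum. For each guess at the index of $V_j$, the natural guess at $V_{j,i}$ changes at most $2^i$ times.

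The sets $V_{j,i}$ increase with $i$, and $\lambda(V_j\setminus V_{j,i})\le2^{-i}$. Their union is $V_j$. This is clear if the stages are unbounded, and otherwise the remainder is open and null, hence empty. Put
$$C_m=V_{m,2m+1}\cup\bigcup_{j<m}\big(V_{j,m+j+1}\setminus V_{j,m+j}\big).$$
Then $\lambda(C_m)\le3\cdot2^{-m}$ and $V_j\subseteq\bigcup_{m\ge j}C_m$. ∎

**Theorem 4.2.** *Let $\omega$ be a Kurtz random point of an atomless computable probability space. The following are equivalent:*

1. *$\omega$ is Demuth random.*
2. *$\mathbb E_nf(\omega)\to f(\omega)$ for every effective filtration $(\mathcal F_n)_{n\in\mathbb N}$ and every $L^1$-computable $f$ that is $\mathcal F_\infty$-measurable up to a null set.*
3. *$\mathbb E_n\mathbf 1_A(\omega)\to\mathbf 1_A(\omega)$ for every a.e. decidable $A$ and every generating filtration of uniformly a.e. computable random variables $X_n$, each of which takes at most two values.*

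Kurtz randomness is assumed only in order to pass to $2^{\mathbb N}$. On that space the assumption can be omitted.

*Proof.* (1) ⇒ (2): Take $(n_j)$ from Lemma 3.5. For $n_j\le n<n_{j+1}$, let $k(n)$ be the final value in Lemma 3.4 for $t=n$ and $\varepsilon=2^{-j}/n_{j+1}$. Define
$$V_j=\bigcup_{n_j\le n<n_{j+1}}\ \bigcup_{l\ge k(n)}\big\{|\mathbb E_n^lf-f_{2j}|>4\cdot2^{-j}\big\}.$$
This is a $\Sigma^0_1$ set. Its index is computed from the finitely many numbers $k(n)$ with $n_j\le n<n_{j+1}$, so the sequence of indices is $\omega$-c.e.

The exceptional sets of Lemma 3.4 for these $n$ have total measure at most $2^{-j}$. Outside them, almost surely, $|\mathbb E_n^lf-\mathbb E_nf|\le2\cdot2^{-j}$ for all $l\ge k(n)$. Lemma 3.5 now gives $\mathbb P(V_j)\le4\cdot2^{-j}$.

Hence $\omega\notin V_j$ for large $j$. For such $j$ and $n_j\le n<n_{j+1}$, we get $|\mathbb E_nf(\omega)-f_{2j}(\omega)|\le4\cdot2^{-j}$. Since $f_{2j}(\omega)\to f(\omega)$, statement (2) follows.

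(2) ⇒ (3): This is a special case.

(3) ⇒ (1): We may work in $2^{\mathbb N}$. Suppose that $\omega$ is not Demuth random. Exchanging $0$ and $1$ if necessary, assume $\omega\ne1^\infty$. Let $A$ be the cylinder $Z_e$ that contains $\omega$.

List computably, without repetition, all pairs $(j,\rho)$ where $j\in\mathbb N$ and $\rho$ is a binary string. If $(j,\rho)$ is the $e$th pair, say that $Z_e$ and its points have *rank* $j$ and *script* $\rho$. Put $\rho(n)=0$ for $n\ge|\rho|$. Some points of rank $j$ will imitate $\omega$ by following their script, and will then outweigh it.

*The blocks.* Take $(C_m)$ from Lemma 4.1. Let $H(m)$ be a computable bound on the number of successive guesses at the tuple $(C_0,\dots,C_{m-1})$. Given $m_0<m_1<\cdots$, put
$$K_j=\bigcup_{m_j\le m<m_{j+1}}C_m,\qquad h_j=H(m_{j+1}),\qquad c_j=\sum_{i<j,\ i\equiv j\ (\mathrm{mod}\ 2)}(h_i+i+1).$$
There are at most $h_j$ successive guesses at $K_j$. The number $c_j$ depends only on $m_0,\dots,m_{j-1}$. We can therefore choose $m_j$ recursively, and so large that
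$$\lambda(K_j)\le6\cdot2^{-m_j}\le2^{-j}\lambda(Z_e)\tag{4.1}$$
for each of the finitely many $Z_e$ with rank $j$ and a script of length $c_j$.

We have $\omega\in K_j$ for infinitely many $j$ of some fixed parity. From now on $j$ ranges over that parity. The *blocks* $[c_j,c_{j+2})$ partition $\mathbb N$. Call the first $h_j$ times of block $j$ *test times*, and the remaining $j+1$ times *disclosure times*.

*The observations.* Assign the $i$th guess at $K_j$, for $i\ge1$, to the test time $n=c_j+h_j-i$. Thus later guesses receive earlier times. If this guess is made at stage $s$, put $\alpha_n=2^{-s}$. If there is no $i$th guess, put $\alpha_n=0$. At disclosure times put $\alpha_n=1$.

For $\xi\ne1^\infty$ and $n$ in block $j$, define a bit $v_n(\xi)$ as follows.

- If $\xi$ has rank greater than $j$ and script $\rho$, then $v_n(\xi)=\rho(n)$.
- If $\xi$ has rank $j$, then $v_n(\xi)=1$ at every test time.
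- If $\xi$ has rank less than $j$, then $v_n(\xi)=1$ at a test time exactly if a guess is assigned to that time and contains $\xi$.
- If $\xi$ has rank at most $j$, its bits at the disclosure times are $\xi(0),\dots,\xi(j)$.

Let $X_n=\alpha_nv_n$, and put $X_n(1^\infty)=0$. Each $X_n$ takes at most two values. These functions are uniformly computable off $1^\infty$: to find $X_n(\xi)$ within $2^{-s}$, it is enough to follow the guesses for $s$ stages. The filtration is generating, because every $\xi\ne1^\infty$ discloses its true initial segment in all sufficiently late blocks.

*The forecasts.* Let $j$ exceed the rank of $\omega$, with $\omega\in K_j$. Let $n$ be the time assigned to the last guess, which is $K_j$ itself, and let $G$ be the atom of $\omega$ at time $n$. The observations at times in $[c_j,n)$ vanish identically, while $\alpha_n>0$ and $v_n(\omega)=1$.

The points of $A$ have rank less than $j$, so $A\cap G\subseteq K_j$. On the other hand, $G$ contains the whole cylinder $Z_e$ with rank $j$ and script $v_0(\omega)\cdots v_{c_j-1}(\omega)$. By (4.1),
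$$\mathbb E_n\mathbf 1_A(\omega)=\frac{\lambda(A\cap G)}{\lambda(G)}\le\frac{\lambda(K_j)}{\lambda(Z_e)}\le2^{-j}.$$
Hence $\liminf_n\mathbb E_n\mathbf 1_A(\omega)=0$, although $\omega\in A$. ∎

### 4.1. Demuth randomness via Bayesian consistency

Doob [8] deduced from martingale convergence that, in an identifiable statistical model, the posterior is consistent at almost every parameter. Diaconis and Freedman [7] stressed the problem of knowing which parameters these are. Huttegger, Walsh and Zaffora Blando [12] showed that Schnorr randomness suffices under additional hypotheses on the model. We give the exact answer for general computable models with real-valued data.

A *computable model* is a computable injective map $\theta\mapsto P_\theta$ from a $\Sigma^0_1$ set $\Theta\subseteq2^{\mathbb N}$ of measure one into the probability measures on $\mathbb R$. Choose $\theta$ according to the prior $\lambda$, and then choose $Y_0,Y_1,\dots$ independently according to $P_\theta$. The joint law $\mu$ on $2^{\mathbb N}\times\mathbb R^{\mathbb N}$ is computable.

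The *posterior probability* of a clopen set $A$ is $\mathbb E_n\mathbf 1_{A\times\mathbb R^{\mathbb N}}$, taken in the filtration of $Y$. The model is *consistent at $\theta$* if, for $P_\theta^{\mathbb N}$-almost every data sequence, the posterior probability of each clopen neighborhood of $\theta$ tends to $1$.

**Theorem 4.3.** *For $\theta\in2^{\mathbb N}$, the following are equivalent:*

1. *$\theta$ is Demuth random.*
2. *Every computable model with $\theta\in\Theta$ is consistent at $\theta$.*

*Proof.* (1) ⇒ (2): As in Doob's proof, the parameter is almost surely a Borel function of the data. Indeed, the empirical distributions converge to the sampling distribution, and an injective Borel map has a Borel inverse. By Theorem 4.2, it is enough to show that $(\theta,y)$ is Demuth random for $\mu$, for $P_\theta^{\mathbb N}$-almost every $y$.

There are countably many Demuth tests, so fix one, $(V_j)$. The function
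$$\varphi_j(\eta)=P_\eta^{\mathbb N}\{y:(\eta,y)\in V_j\}$$
is lower semicomputable on $\Theta$, uniformly in an index for $V_j$, and its integral is at most $2^{-j}$. The $\Sigma^0_1$ sets $\{\varphi_j>2^{-j/2}\}$ thus have $\omega$-c.e. indices and measure at most $2^{-j/2}$. So $\varphi_j(\theta)\le2^{-j/2}$ for all large $j$, and the Borel–Cantelli lemma applies.

(2) ⇒ (1): Suppose that $\theta$ is not Demuth random, and again assume $\theta\ne1^\infty$. Take $X_n$ and $A$ from the proof of Theorem 4.2, with $\omega=\theta$. Let $N$ be a random natural number whose distribution $p_n$ is proportional to $2^{-n^2}$. For $\eta\ne1^\infty$, let $P_\eta$ be the law of
$$N+\tfrac12X_N(\eta).$$
An observation reveals exactly the index $N$ and the value $X_N(\eta)$. The model is computable, and it is injective because the sequence $(X_n(\eta))$ determines $\eta$.

For $i\le n$, the probability that an index greater than $n$ appears before the index $i$ is at most $\sum_{l>n}p_l/p_n\le4^{-n}$. The series $\sum_n(n+1)4^{-n}$ converges. So almost surely, for every large $n$, there is a moment at which the set of indices seen is exactly $\{0,\dots,n\}$.

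The indices are independent of the parameter. At such a moment the posterior is therefore $\lambda$ conditioned on the values $X_0(\theta),\dots,X_n(\theta)$. By the proof of Theorem 4.2, the posterior probability of the neighborhood $A$ of $\theta$ almost surely has lower limit $0$. ∎

## 5. 2-random points in continuous time

Now let $T=\mathbb Q^+$. A block of time can hold infinitely many guesses in decreasing order, so no bound on mind changes is needed.

There is a new difficulty. Infinitely many wrong guesses could reveal $\omega$ completely within one block, after which no set of positive measure could imitate it. The next lemma ensures that a nonrandom point responds to only finitely many guesses.

**Lemma 5.1.** *Given $e$ and $j$, we can compute a sequence whose $r$th term, for $r\ge1$, is either blank or a pair $(\sigma_r,J_r)$, with the following properties.*

1. *$\sigma_r$ is a string of length at most $r$, and $J_r$ is a clopen subset of $Z_e$ of measure $2^{j-|\sigma_r|}$.*
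2. *If $\omega$ is not 2-random, there is an $r$ such that $\sigma_r\prec\omega$ and every later pair $(\sigma_{r'},J_{r'})$ satisfies*
$$[\sigma_{r'}]\cap[\sigma_r]=\emptyset,\qquad J_{r'}\cap(J_r\cup[\sigma_r])=\emptyset.$$

*Proof.* Let $m=e+j+2$, and let $U$ be the $m$th level of a universal Martin-Löf test relative to $\emptyset'$. It is generated by a prefix-free $\emptyset'$-c.e. set of strings. This set is infinite, since $U$ is dense and $\lambda(U)<1$. List it as $\tau_0,\tau_1,\dots$, computably in $\emptyset'$. The limit lemma gives computable guesses $\tau_i[r]$ that converge to $\tau_i$, uniformly in $m$.

We keep a stack of pairs, initially empty, with positions numbered from $0$. At step $r$, look for the lowest entry whose string differs from the current guess for its position. If there is one, remove it and all entries above it.

Suppose that $i$ entries remain, and let $\sigma=\tau_i[r]$. Check that $|\sigma|\le r$, that $\sigma$ is incomparable with the strings on the stack, and that these strings together with $\sigma$ generate a set of measure at most $2^{-m}$. If a check fails, the $r$th term is blank.

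Otherwise choose a clopen $J\subseteq Z_e$ of measure $2^{j-|\sigma|}$ that is disjoint from $[\sigma']\cup J'$ for every pair $(\sigma',J')$ on the stack. There is room, because $(2^j+1)2^{-m}\le\lambda(Z_e)$. Push $(\sigma,J)$ onto the stack and make it the $r$th term.

By induction on $i$, a pair with string $\tau_i$ is eventually pushed into position $i$ and never removed. Indeed, once the lower entries and the guess at $\tau_i$ have settled, a wrong entry in position $i$ is removed, and $\tau_i$ passes the checks at every step $r\ge|\tau_i|$ at which that position is free.

If $\omega$ is not 2-random, then some $\tau_i$ is a prefix of $\omega$. The step at which $\tau_i$ is pushed permanently satisfies (2). ∎

**Theorem 5.2.** *Let $\omega$ be a Kurtz random point of an atomless computable probability space $(\Omega,\mathbb P)$. The following are equivalent:*

1. *$\omega$ is 2-random.*
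2. *For every effective filtration $(\mathcal F_t)_{t\in\mathbb Q^+}$ and every $L^1$-computable $f$, the function $t\mapsto\mathbb E_tf(\omega)$ is bounded, has one-sided limits at all real times, and converges as $t\to\infty$. The limit is $f(\omega)$ if $f$ is $\mathcal F_\infty$-measurable up to a null set.*
3. *For every a.e. computable $X:\Omega\to C([0,\infty))$ with a generating filtration and every a.e. decidable $A$, we have $\mathbb E_t\mathbf 1_A(\omega)\to\mathbf 1_A(\omega)$ as $t\to\infty$.*
4. *For every $X$ and $A$ as in (3), $\mathbb E_t\mathbf 1_A(\omega)$ converges as $t\to\infty$.*

*Moreover, a single pair $X,A$, independent of $\omega$, suffices in (3) and (4).*

*Proof.* (1) ⇒ (2): The values $\mathbb E_tf(\omega)$ exist by Lemma 3.4. For rational $a$, write $\mathbb E_tf\ge^*a$ to mean that $\mathbb E_t^lf\ge a$ for all large $l$. This is a $\Sigma^0_2$ condition. Where $\mathbb E_tf$ exists, the condition follows from $\mathbb E_tf>a$ and implies $\mathbb E_tf\ge a$. We use the star in the same way for other weak inequalities.

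The following sets are uniformly $\Sigma^0_2$.

- The set where $|\mathbb E_tf|\ge^*N$ for some $t$. By the maximal inequality, its measure is at most $\|f\|_1/N$.
- For rationals $a<b$, the set where there are times $s_1<u_1<\dots<s_N<u_N$ with $\mathbb E_{s_i}f\le^*a$ and $\mathbb E_{u_i}f\ge^*b$ for all $i$. By the upcrossing inequality, its measure is at most $(\|f\|_1+|a|)/(N(b-a))$.
- For $\mathcal F_\infty$-measurable $f$, the set where $|\mathbb E_tf-f_{2j}|\ge^*3\cdot2^{-j}$ for some $j\ge N$ and $t\ge n_j$. By Lemma 3.5, its measure is at most $6\cdot2^{-N}$.

In each case $\omega$ lies outside the set for some $N$. So the function is bounded and upcrosses each rational interval finitely often, which gives all the limits. The third item identifies the limit at infinity.

(2) ⇒ (3) ⇒ (4): These are immediate.

(4) ⇒ (1): We may work in $2^{\mathbb N}$. We construct $X$ and $A$ such that $\mathbb E_t\mathbf 1_A(\omega)$ diverges for every $\omega\ne1^\infty$ that is not 2-random.

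*The scripts.* A *script of rank $j$* is a tuple $\rho=(d_0,\dots,d_{j-1};\pi)$. Here $d_i$ is a string of length $i+1$, and $\pi$ is a finite set of pairs $(i,s)$ with $i<j$ and $s\ge1$. Let $\ell(\rho)$ be the largest $s$ that occurs in $\pi$, or $0$ if $\pi$ is empty.

List all scripts computably and without repetition as $\rho_0,\rho_1,\dots$, so that $\ell(\rho_e)\le e$. This is possible because infinitely many scripts have $\ell=0$. Give the points of $Z_e$ the script $\rho_e$ and its rank. Let $A$ be the set of points of even rank. It is a.e. decidable.

Let $(\sigma_r^e,J_r^e)$ be the sequence from Lemma 5.1 for $e$ and the rank of $\rho_e$. Terms with $r\le0$ count as blank.

*The observations.* For $\xi\ne1^\infty$ we define strings $d_j(\xi)$ and bits $v_{j,s}(\xi)$, for $s\ge1$, by recursion on $j$. A condition that refers to a blank term is false.

(a) If $\xi$ has rank greater than $j$, then $d_j(\xi)$ is the string $d_j$ of its script, and $v_{j,s}(\xi)=1$ exactly if $(j,s)$ occurs in its script.

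(b) If $\xi\in Z_e$ has rank $j$, then $d_j(\xi)=\xi{\upharpoonright}(j+1)$, and $v_{j,s}(\xi)=1$ exactly if $\xi\in J^e_{s-\ell(\rho_e)}$.

(c) If $\xi$ has rank less than $j$, then $d_j(\xi)=\xi{\upharpoonright}(j+1)$. To define $v_{j,s}(\xi)$, find the $e$ with
$$\rho_e=\big(d_0(\xi),\dots,d_{j-1}(\xi);\ \{(i,s'):i<j,\ s'\le s,\ v_{i,s'}(\xi)=1\}\big).$$
Then $v_{j,s}(\xi)=1$ exactly if $\sigma^e_{s-\ell(\rho_e)}\prec\xi$.

The path $X(\xi)$ is made of tents, that is, piecewise linear bumps with their peaks at the midpoints of their intervals. On $[j+2^{-s-1},j+2^{-s}]$, for $s\ge1$, it has a tent of height $2^{-s}v_{j,s}(\xi)$. On $[j+\frac12,j+1]$ it has a tent whose height is a natural number coding $d_j(\xi)$. Put $X(1^\infty)=0$.

The map $X$ into $C([0,\infty))$ is computable off $1^\infty$. Its filtration is generating, because $d_j(\xi)\prec\xi$ for all large $j$. At time $j+2^{-s}$ the forecaster knows exactly the $d_i$ and $v_{i,s'}$ with $i<j$, and the $v_{j,s'}$ with $s'\ge s$.

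*Each block contains finitely many signals.* Suppose that $\omega\ne1^\infty$ is not 2-random. We show by induction on $j$ that $v_{j,s}(\omega)=1$ for only finitely many $s$. In case (a) this holds because scripts are finite. In case (b) it holds by Lemma 5.1(2), since all sufficiently late sets $J^e_{r'}$ avoid a cylinder that contains $\omega$.

Now let $j$ exceed the rank of $\omega$. By the induction hypothesis, the complete history of $\omega$ before time $j$ is a script $\rho_e$ of rank $j$. This is the script used in (c) for all $s\ge\ell(\rho_e)$. Take $r$ from Lemma 5.1(2), and write
$$\sigma=\sigma_r^e,\qquad J=J_r^e,\qquad s=\ell(\rho_e)+r.$$
Then $v_{j,s}(\omega)=1$, and $v_{j,s'}(\omega)=0$ for all $s'>s$. This completes the induction.

*The forecasts.* Keep this notation, and let $G$ be the atom of $\omega$ at time $u_j=j+2^{-s}$. It consists of the points whose history before time $j$ is $\rho_e$, and which have $v_{j,s}=1$ and $v_{j,s'}=0$ for all $s'>s$. We divide $G$ according to rank.

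- A point of $G$ of rank less than $j$ extends $\sigma$, by (c). These points have measure at most $2^{-|\sigma|}$.
- Every point of $J$ has rank $j$ and belongs to $G$. This follows from (a), (b), and the disjointness of $J$ from all later sets $J^e_{r'}$. These points have measure $2^{j-|\sigma|}$.
- A point of $G$ of rank greater than $j$ has $(j,s)$ in its script, so it lies in some $Z_{e'}$ with $e'\ge s$. These points have measure at most $2^{-s}\le2^{-|\sigma|}$.

Given $G$, the rank therefore equals $j$ with probability at least $2^j/(2^j+2)$. So $\mathbb E_{u_j}\mathbf 1_A(\omega)$ tends to $1$ along the even $j$ and to $0$ along the odd $j$. ∎

**Corollary 5.3.** *Some $\emptyset'$-computable Brownian path satisfies Lévy's law for every effective filtration in discrete time, but violates it in continuous time. Some weakly 2-random Brownian path violates it already in discrete time.*

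*Proof.* Apply Theorems 4.2 and 5.2 to Wiener space, and use the facts in Section 2. ∎

## 6. Likelihood ratios on paths of Brownian motion

The filtrations above were designed for the purpose. We now show that placing later guesses at earlier times also defeats weak 2-randomness in the Brownian filtration used in [13].

Let $(\Omega,\mathbb P)$ be Wiener space on $[0,\infty)$, with the filtration given by the sets $\{W_s<a\}$ for rational $s>0$ and rational $a$. We call the cells of the algebras $\mathcal F_\infty^k$ *boxes*. Every box has positive measure.

Let $Q$ be a computable probability measure with a density $f$ with respect to $\mathbb P$. Its *likelihood ratio* is
$$L_t(W)=\mathbb E_tf(W)=\lim_k\frac{Q(B_k)}{\mathbb P(B_k)},$$
where $B_k$ is the cell of $W$ in $\mathcal F_t^k$. The density need not be $L^1$-computable, but these quotients are computable. By the upcrossing inequality, the limit exists at every Martin-Löf random path [20]. The first two items in the proof of Theorem 5.2 show that $L_t(W)$ is bounded and converges at every 2-random path.

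For coin tosses, the likelihood ratios of computable measures are exactly the nonnegative computable martingales with initial value $1$, so computable randomness suffices. For Brownian motion there is a threshold at finite relative entropy.

**Theorem 6.1.**

1. *If $\int f\log(1+f)\,d\mathbb P<\infty$, then $\sup_tL_t(W)<\infty$ for every Martin-Löf random $W$.*
2. *There are a computable $Q$ equivalent to $\mathbb P$ and a weakly 2-random $W$ such that $\int f\log^\gamma(1+f)\,d\mathbb P<\infty$ for all $0<\gamma<1$, but $\limsup_{t\to\infty}L_t(W)=\infty$.*

*Proof.* (1): By Doob's $L\log L$ inequality, $L^*=\sup_tL_t$ is integrable. Let $Q^t$ be the measure with density $L_t$. It is the law of a path that follows $Q$ until time $t$ and then has independent Brownian increments. So it is computable, and boxes have computable $Q^t$-measure.

Given an integer $c\ge1$, we build increasing finite unions of boxes $U_n$, starting from $U_0=\emptyset$. Stage $n$ attends to one rational $t>0$, and each such $t$ receives attention infinitely often.

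Let $h=\mathbb P(\Omega\setminus U_n\mid\mathcal F_t)$, and consider $k$ so large that $U_n\in\mathcal F_\infty^k$. By the Markov property, on each cell $B$ of $\mathcal F_t^k$ we have $h=h_B(W_t)$, where $h_B$ is a finite sum of Gaussian probabilities of rectangles. The function $h_B$ vanishes if $B\subseteq U_n$. Otherwise it is computable and strictly positive. The same finitely many functions occur for all these $k$.

We can therefore compute such a $k\ge n$ with $\sup_Bh\le2\inf_Bh$ for every cell $B$ that meets $\{|W_t|\le n\}$. If such a cell is not contained in $U_n$, then
$$\frac{Q^t(B\setminus U_n)}{\mathbb P(B\setminus U_n)}=\frac{\int_BhL_t\,d\mathbb P}{\int_Bh\,d\mathbb P}\ge\frac12\cdot\frac{Q(B)}{\mathbb P(B)}.\tag{6.1}$$
Form $U_{n+1}$ by adding some of these sets $B\setminus U_n$. By approximating the left side of (6.1), we add all those for which it exceeds $2c$, and only ones for which it exceeds $c$.

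The added sets $S$ are disjoint, and each satisfies $c\,\mathbb P(S)\le\int_SL^*\,d\mathbb P$. So $U=\bigcup_nU_n$ has measure at most $\|L^*\|_1/c$. If $L_t(W)>4c$, then (6.1) puts $W$ into $U$ by a sufficiently late stage that attends to $t$. As $c$ varies, the sets $U$ yield a Martin-Löf test that covers the Kurtz random paths with $\sup_tL_t(W)=\infty$.

(2): Let $K_1,K_2,\dots$ be a computable list in which every $\Pi^0_1$ subset of $\Omega$ occurs infinitely often. Write $K_j$ as a decreasing intersection of uniformly a.e. decidable sets $K_j[s]$. Divide time into consecutive blocks, where block $j\ge1$ consists of $j2^j$ unit intervals.

*The guesses.* In block $j$ we make a sequence of guesses, the first at stage $0$. The $i$th guess uses the $i$th unit interval $[n,n+1]$ counted from the *end* of the block. It is an event
$$E=\{W:W_{n+2^{-l}}>W_{n+2^{-l-1}}\text{ for all }r\le l<r+j\},$$
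of measure $2^{-j}$. As $r\to\infty$, these events become asymptotically independent of any fixed event. So, for a guess made at stage $s$, we can find $r\ge s$ with
$$\mathbb P(E\cap K_j[s])>2^{-j}\big(\mathbb P(K_j[s])-1/j\big).$$
We make a new guess at a later stage $s'$ if we then see that $\mathbb P(E\cap(K_j[s]\setminus K_j[s']))>2^{-j}/j$.

The sets $K_j[s]\setminus K_j[s']$ responsible for different changes are disjoint. Hence there are at most $j2^j$ guesses. The last guess $E_j$ satisfies
$$\mathbb P(E_j\cap K_j)\ge2^{-j}\big(\mathbb P(K_j)-2/j\big).\tag{6.2}$$

*The measure.* Let $Q_j$ be $\mathbb P$ conditioned on all the guesses of block $j$. These guesses prescribe positive increments on at most $j^22^j$ intervals with disjoint interiors. So $Q_j$ is the image of $\mathbb P$ under the map that reflects the increments of the path within each of those intervals on which its total increment is negative.

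Guesses made after stage $s$ involve only intervals of length less than $2^{-s}$. Each reflection moves the path by at most twice its oscillation on the interval. The map is therefore a.e. computable, and $Q_j$ is computable, uniformly in $j$. Put
$$Q=\tfrac12\mathbb P+\sum_{j\ge1}\tfrac14j2^{-j}Q_j.$$
This is a computable probability measure equivalent to $\mathbb P$.

The density of $Q_j$ is at most $2^{j^22^j}$, and $x\log^\gamma(1+x)$ is convex. Hence, for $0<\gamma<1$,
$$\int f\log^\gamma(1+f)\,d\mathbb P\le1+\sum_{j\ge1}j2^{-j}(j^22^j+1)^\gamma<\infty.$$

Let $u_j$ be the right endpoint of the unit interval used by $E_j$. The other guesses of block $j$ concern increments after $u_j$. So $Q_j$ has density $2^j\mathbf 1_{E_j}$ on $\mathcal F_{u_j}$. If $W\in E_j$, then all sufficiently fine cells of $W$ at time $u_j$ are contained in $E_j$. Therefore $L_{u_j}(W)\ge j/4$ whenever this value is defined.

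*The path.* It remains to find a weakly 2-random path in infinitely many $E_j$. We use the standard forcing with $\Pi^0_1$ sets of positive measure, alternating two steps. Let $K$ be the current set.

Given a null $\Pi^0_2$ set, write it as $\bigcap_iO_i$ with each $O_i$ a $\Sigma^0_1$ set. Choose $i$ with $\mathbb P(K\setminus O_i)>0$, and replace $K$ by $K\setminus O_i$.

Given $m$, choose $j>m$ with $K_j=K$ and $2/j<\mathbb P(K)$. By (6.2), $K\cap E_j$ has positive measure. The set $E_j$ is open, so it contains a basic closed ball of radius less than $2^{-m}$ that meets $K$ in positive measure. Replace $K$ by its intersection with this ball.

We attend in this way to every null $\Pi^0_2$ set and every $m$. By completeness, the resulting closed sets have a common point $W$, which is as required. ∎

For the Brownian filtration alone, we have thus shown that 2-randomness suffices and that weak 2-randomness does not. We do not have an exact description in this case.

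**Question 6.2.** Which Brownian paths have a bounded likelihood ratio for every computable measure that is absolutely continuous with respect to Wiener measure?

## References

[1] N. L. Ackerman, C. E. Freer and D. M. Roy. On the computability of conditional probability. *J. ACM* 66 (2019).

[2] J. Avigad, E. T. Dean and J. Rute. Algorithmic randomness, reverse mathematics, and the dominated convergence theorem. *Ann. Pure Appl. Logic* 163 (2012).

[3] B. Bauwens, A. Shen and H. Takahashi. Conditional probabilities and van Lambalgen theorem revisited. arXiv:1607.04240.

[4] L. Bienvenu, R. Downey, N. Greenberg, A. Nies and D. Turetsky. Characterizing lowness for Demuth randomness. *J. Symb. Log.* 79 (2014).

[5] L. Bienvenu, R. Hölzl, J. S. Miller and A. Nies. Denjoy, Demuth and density. *J. Math. Log.* 14 (2014).

[6] V. Brattka, J. S. Miller and A. Nies. Randomness and differentiability. *Trans. Amer. Math. Soc.* 368 (2016).

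[7] P. Diaconis and D. Freedman. On the consistency of Bayes estimates. *Ann. Statist.* 14 (1986).

[8] J. L. Doob. Application of the theory of martingales. In *Le Calcul des Probabilités et ses Applications*, CNRS, Paris, 1949.

[9] R. G. Downey and D. R. Hirschfeldt. *Algorithmic Randomness and Complexity*. Springer, 2010.

[10] M. Hoyrup and C. Rojas. Computability of probability measures and Martin-Löf randomness over metric spaces. *Inform. and Comput.* 207 (2009).

[11] S. M. Huttegger, S. Walsh and F. Zaffora Blando. Algorithmic randomness, effective disintegrations, and rates of convergence to the truth. arXiv:2403.19978.

[12] S. M. Huttegger, S. Walsh and F. Zaffora Blando. Schnorr randomness and effective Bayesian consistency and inconsistency. arXiv:2501.11210.

[13] B. Kjos-Hanssen, P. K. L. V. Nguyen and J. M. Rute. Algorithmic randomness for Doob's martingale convergence theorem in continuous time. *Log. Methods Comput. Sci.* 10(4:12) (2014).

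[14] A. Kučera, A. Nies and C. P. Porter. Demuth's path to randomness. *Bull. Symb. Log.* 21 (2015).

[15] K. Miyabe, A. Nies and J. Zhang. Using almost-everywhere theorems from analysis to study randomness. *Bull. Symb. Log.* 22 (2016).

[16] A. Nies. *Computability and Randomness*. Oxford University Press, 2009.

[17] N. Pathak, C. Rojas and S. G. Simpson. Schnorr randomness and the Lebesgue differentiation theorem. *Proc. Amer. Math. Soc.* 142 (2014).

[18] J. Rute. *Topics in Algorithmic Randomness and Computable Analysis*. PhD thesis, Carnegie Mellon University, 2013.

[19] J. Rute. Computable randomness and betting for computable probability spaces. *Math. Log. Q.* 62 (2016).

[20] H. Takahashi. On a definition of random sequences with respect to conditional probability. *Inform. and Comput.* 206 (2008).
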